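\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Yo}{\overline{Y}}
\newcommand{\irm}{\mathrm{i}}
\newenvironment{rem}{\par\medskip\noindent\textbf{Remark.}\ }{\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\LARGE Baxterising singly generated planar algebras\\[.2cm] without classifying them}
\\[1cm]
{\large\textbf{Abstract}}
\end{center}
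Poncini and Rasmussen showed that, among singly generated planar algebras with an unshaded description,
those encoding a homogeneous Yang--Baxter integrable model are precisely the Yang--Baxter relation planar
algebras. Their proof invokes Liu's classification and then a separate Baxterisation of each of the
Fuss--Catalan, Birman--Wenzl--Murakami and Liu algebras. We give a direct proof that uses neither the
classification nor any property of these three families. In the presence of a Yang--Baxter relation,
positivity reduces the Yang--Baxter equation to its capped form. This is an identity in a commutative algebra
of dimension three, and we verify it by hand for an explicit $R$-operator of degree at most two in the
spectral parameter. The resulting transfer operator is polynomialisable for all values of the parameters.

\tableofcontents

\section{Introduction}
\label{Sec:Intro}

Baxterisation, in the sense of Jones \cite{Jones90}, turns a braid-like relation into a solution of the
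Yang--Baxter equation with a spectral parameter, and hence into an integrable lattice model. Subfactor planar
algebras \cite{Jones99} are a rich source of such relations, and one would like to know which of them can be
Baxterised.

After the Temperley--Lieb planar algebras, the first candidates are the \textit{singly generated} ones
\cite{BJ00,BJ03,BJL17}, which have one additional generator with four nodes. Following Liu \cite{Liu15}, one
speaks of a \textit{Yang--Baxter relation} (YBR) \textit{planar algebra} when the diagrams of the shape found on
one side of the Yang--Baxter equation are linear combinations of those found on the other. Working in the
integrability framework of \cite{PR22}, Poncini and Rasmussen proved that this linear condition decides the
question.

\begin{thm}[{\cite[Theorem 1.1]{PR23}}]\label{thm:1}
A singly generated planar algebra admitting an unshaded description encodes a homogeneous Yang--Baxter
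integrable model if and only if it is a YBR planar algebra.
\end{thm}

\noindent
An unshaded description is needed for homogeneity to make sense. Its existence is a standing assumption in
\cite[Sections 3 and 4]{PR23}, which we have written into the statement.

The substantial implication is that a YBR gives rise to a model. In \cite{PR23}, this is deduced from Liu's
classification \cite{Liu15}, itself building on \cite{BJ00,BJ03,BJL17}, which leaves three families. These are
then Baxterised one at a time: the Fuss--Catalan (FC) algebras by \cite{DiF98}, the Birman--Wenzl--Murakami
(BMW) algebras by \cite{CGX91}, and the Liu algebras in \cite{PR23} itself. We know of no other proof.

The proof below never identifies the planar algebra, nor does it compute the coefficients of the YBR.
After a sign has been fixed, the difference between the two sides of the Yang--Baxter equation lies in the span
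of fourteen diagrams. It is automatically orthogonal to three of them, and each of the other eleven contains a
cap. By positivity, the difference thus vanishes as soon as its cappings do, and these lie in the commutative
algebra spanned by the unit $\one$, the Temperley--Lieb generator $e$ and the additional generator $s$.
With $\delta$ the loop weight and $\epsilon$ the rotational eigenvalue of $s$, the solution is
\be
 R(u)=\begin{cases}
  \one+uX+\epsilon ku^2e,\quad&\epsilon=\pm1,\\[.1cm]
  \one+u\big(s+\tfrac1\delta e\big),&\epsilon=\pm\irm,
 \end{cases}
\label{R}
\ee
where $X$ and $k$ are given in Lemma \ref{lem:X}. Since the coefficients in \eqref{R} are self-adjoint, we also
obtain a counterpart of \cite[Theorem 1.2]{PR23} with no restriction on the parameters.

\begin{thm}\label{thm:2}
The model in Theorem \ref{thm:1} can be chosen such that, for each $n$, its transfer operator $T_n(u)$ is a
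polynomial in one $u$-independent algebra element, for all $u\in\Cbb$.
\end{thm}

Several ingredients come from earlier work. The normal form for $s$ is that of \cite{Liu15,PR23}. Rotating and
capping a triangle relation in order to constrain it is a standard technique in \cite{BJL17,Liu15}, and the sign
in Lemma \ref{lem:YBR} occurs in \cite{Liu15}. Our proof that a model forces a YBR is a shortened form of the
one in \cite{PR23}. We claim no novelty for the models themselves; for $\epsilon=\pm\irm$, in particular,
\eqref{R} is a reparameterisation of the $R$-operator in \cite{PR23}. Apart from the basics of planar algebras
and finite-dimensional $C^*$-algebras, the only result quoted in the proof of Theorem \ref{thm:1} is a classical
lemma of Steinitz on plane graphs, used to fix the sign.

In Section \ref{Sec:Alg}, we set up the notation and restate the YBR property.
In Section \ref{Sec:YB}, we define the models, show that they force a YBR, and prove the capping criterion.
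In Section \ref{Sec:Bax}, we apply the criterion to \eqref{R}, with one special loop weight deferred to
Appendix \ref{app:2}.
In Section \ref{Sec:Sign}, we fix the sign and complete the proof of Theorem \ref{thm:1}.
Theorem \ref{thm:2} is proved in Section \ref{Sec:Pol}, and Section \ref{Sec:Disc} offers a few final comments.

Throughout, $\irm=\sqrt{-1}$, and a scalar is identified with the corresponding multiple of the unit.

\section{Planar algebras}
\label{Sec:Alg}

\subsection{Singly generated planar algebras}

A \textit{subfactor planar algebra} $A=(A_{n,\pm})_{n\geq0}$ is a spherical shaded planar $*$-algebra in which
$\dim A_{0,\pm}=1$, each $A_{n,\pm}$ is finite-dimensional, and $\langle x,y\rangle=\tr(x^*y)$ is
positive-definite \cite{Jones99}. Here, $\tr$ closes all strings, and a loop has weight $\delta>0$. Each
$A_{n,\pm}$ is then a $C^*$-algebra, and rotations are unitary. We call $A$ \textit{singly generated} if
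$\dim A_{1,\pm}=1$, $\dim A_{2,\pm}=3$, and $A_{2,\pm}$ generates $A$.

An \textit{unshaded description} of $A$ is a linear involution $\iota\colon A_{n,\pm}\to A_{n,\mp}$ that
commutes with $*$ and intertwines each tangle with the oppositely shaded one. Identifying the two shadings by
means of $\iota$ yields an unshaded planar algebra $(A_n)_{n\geq0}$, see \cite{LMP17}. From now on, $A$ is
singly generated and comes with an unshaded description, which we keep fixed until Section \ref{Sec:Sign}.

\begin{rem}
The YBR property does not guarantee that $\iota$ exists. The two-colour FC planar algebras with unequal loop
weights are YBR \cite{Liu15}, but the traces of the minimal idempotents in $A_{2,+}$ and $A_{2,-}$ do not match.
\end{rem}

Disks are marked on the left, and in a product $xy$, $x$ is drawn below $y$. We write $\Fc$ and $\rho$ for the
anticlockwise one-click rotations of $A_2$ and $A_3$, respectively. The Temperley--Lieb generator $e\in A_2$
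satisfies $e^2=\delta e$, and $\Fc$ exchanges $\one$ and $e$.

As a $C^*$-algebra of dimension three, $A_2$ is commutative. Since $\dim A_0=1$, it has a character $\chi$
defined by $xe=\chi(x)e$, and since the projection $\one-\frac1\delta e$ is nonzero, $\delta>1$.
The orthogonal complement of $\{\one,e\}$ is a line preserved by $*$ and $\Fc$. Let it be spanned by $s=s^*$,
normalised by $\tr(s^2)=\delta^2-1$. Then,
\be
 se=0,\qquad \tr(s)=0,\qquad s^2=\one-\tfrac1\delta e+\alpha s,\qquad \Fc s=\epsilon s,
\label{s}
\ee
with $\alpha\in\Rbb$ and $\epsilon^4=1$. The half-turn $\Fc^2$ reverses products and is therefore an
automorphism of $A_2$. Applying it to $s^2$ shows that
\be
 \alpha=0\qquad\text{if}\qquad\epsilon=\pm\irm.
\label{alpha0}
\ee

For $x\in A_2$, let $x_1,x_2\in A_3$ be obtained by adding a string to the right and to the left of $x$,
respectively. For all $x,y,z\in A_2$, planar isotopy gives
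\begin{gather}
 x_1e_2y_1=(\Fc^{-1}x)_2\,e_1\,(\Fc y)_2,
\label{iso}\\
 \rho(x_1y_2z_1)=x_2(\Fc z)_1(\Fc y)_2,\qquad \rho(z_2y_1x_2)=(\Fc y)_1(\Fc z)_2x_1,
\label{rot}
\end{gather}
while $\dim A_1=1$ gives
\be
 e_ix_je_i=\tfrac1\delta\tr(x)\,e_i,\qquad \tr(e_ix_j)=\tr(x),\qquad \{i,j\}=\{1,2\}.
\label{exe}
\ee

\subsection{Yang--Baxter relation planar algebras}
\label{Sec:YBR}

The planar algebra $A$ is \textit{YBR} if, for either shading, every product $x_1y_2z_1$ is a linear combination
of products $x'_2y'_1z'_2$. This property does not depend on the unshaded description.

Let $M\subseteq A_3$ be the $*$-algebra generated by the elements $x_1$ and $x_2$, $x\in A_2$. By \eqref{iso},
\be
 I:=\spn\{x_1e_2y_1\,|\,x,y\in A_2\}=\spn\{x_2e_1y_2\,|\,x,y\in A_2\},
\ee
so $I$ is an ideal of $M$ containing $e_1$ and $e_2$. We write $\equiv$ for equality modulo $I$ in $M$, and
modulo $\Cbb e$ in $A_2$, and set
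\be
 N:=I+\spn\{\one,s_1,s_2,s_1s_2,s_2s_1\},\qquad S:=s_1-s_2,\qquad D:=s_1s_2s_1-s_2s_1s_2.
\label{N}
\ee
Reducing modulo $I$, we see that $N$ is spanned by the products $x_1y_2z_1$ with $x,y,z\in\{\one,e,s\}$ not all
equal to $s$, and also by the corresponding products $x_2y_1z_2$. Hence, $\rho N=N$ by \eqref{rot}.

\begin{lem}\label{lem:YBR}
The planar algebra $A$ is YBR if and only if $D\in N$ or $s_1s_2s_1+s_2s_1s_2\in N$.
\end{lem}
\begin{proof}
The YBR property says that $s_1s_2s_1-\kappa s_2s_1s_2\in N$ for some $\kappa\in\Cbb$. Applying $\rho$ then
gives $s_2s_1s_2-\kappa s_1s_2s_1\in N$, so either $\kappa^2=1$ or both products lie in $N$.
\end{proof}

\section{Yang--Baxter integrable models}
\label{Sec:YB}

\subsection{Yang--Baxter integrability}

The \textit{defect} of a triple $x,y,z\in A_2$ is
\be
 \Phi(x,y,z):=x_1y_2z_1-z_2y_1x_2.
\ee
By \eqref{rot}, a rotated defect is again a defect:
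\be
 \rho\,\Phi(x,y,z)=-\Phi(\Fc y,\Fc z,x).
\label{rotPhi}
\ee
Writing $x=a_x\one+b_xe+c_xs$ and using $s^2\equiv\one+\alpha s$, we also have
\be
 \Phi(x,y,z)\equiv c_xc_yc_z\,D+\big[(a_xc_z+c_xa_z+\alpha c_xc_z)a_y-a_xa_zc_y\big]S.
\label{modI}
\ee

We now put the definitions of \cite[Sections 4.1 and 4.2]{PR23} in algebraic form. As $\dim A_1=1$, the boundary
$K$-operators are scalars and can be omitted. An \textit{$R$-operator} is a function $R\colon\Omega\to A_2$.
We take the domain $\Omega\subseteq\Cbb$ to be open and connected, and $R$ to be holomorphic. The
\textit{homogeneous transfer operator} $T_n(u)\in A_n$ is the double-row operator obtained by closing the
leftmost string of
\be
 R(u)_1\cdots R(u)_n\,R(u)_n\cdots R(u)_1\in A_{n+1},
\label{T}
\ee
where $R(u)_j$ acts on strings $j$ and $j+1$. The $R$-operator is a \textit{homogeneous Baxterisation} if, for
all $u,v\in\Omega$, there are elements $Y_j=Y_j(u,v)$ and $\Yo_j=\Yo_j(u,v)$ of $A_2$, $j=1,2,3$, satisfying the
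inversion identities
\be
 \Fc(Y_j)\,\Fc(\Yo_j)=\one,
\label{Inv}
\ee
the Yang--Baxter equations (rotated so as to take the form of defects)
\be
 \Phi\big(R(v),Y_1,R(u)\big)=0,\qquad
 \Phi\big(\Fc Y_2,R(u),R(v)\big)=0,\qquad
 \Phi\big(R(v),R(u),\Fc^{-1}Y_3\big)=0,
\label{YBE}
\ee
and the boundary equations
\be
 \Fc(Y_2)\,Y_1(u,v)=Y_1(v,u)\,\Fc^{-1}(Y_3),\qquad
 \Fc^{-1}(\Yo_2)\,\Yo_1(u,v)=\Yo_1(v,u)\,\Fc(\Yo_3).
\label{BYBE}
\ee
These relations imply that $[T_n(u),T_n(v)]=0$ for all $u,v\in\Omega$ \cite{PR22}, a fact we use only in
Section \ref{Sec:Pol}.

A Baxterisation is \textit{specious} if $R(u)$ is a scalar function times a constant element. We say that $A$
\textit{encodes a homogeneous Yang--Baxter integrable model} if, in some unshaded description, it has a
non-specious homogeneous Baxterisation whose values generate $A_2$ under planar tangles. The last condition
means that $c_{R(u)}$ is not identically zero.

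\subsection{Necessity of a Yang--Baxter relation}

\begin{prop}\label{prop:nec}
If there is a non-specious homogeneous Baxterisation with $c_{R(u)}$ not identically zero, then $D\in N$.
\end{prop}
\begin{proof}
Suppose $D\notin N$. Then $S\notin I$, since $s_1\equiv s_2$ would imply $D\equiv0$. Let $u,v$ lie in the
nonempty open set $\Omega'$ where $c_{R(\cdot)}\neq0$, and put $(x,y,z)=(R(v),Y_1,R(u))$, so that
$\Phi(x,y,z)=0$. By \eqref{modI}, $c_y=0$. As $\Fc y=b_y\one+a_ye$ is invertible, $b_y\neq0$. Now,
\eqref{rotPhi} and \eqref{modI} give
\be
 0=\Phi(\Fc y,\Fc z,x)\equiv b_y(c_xb_z-\epsilon a_xc_z)S,
\ee
so $b_z/c_z=\epsilon a_x/c_x$. One side depends only on $u$ and the other only on $v$, so both are constant.
Thus, $R(u)$ is $c_{R(u)}$ times a constant element on $\Omega'$, and hence on $\Omega$. This makes $R$
specious, a contradiction.
\end{proof}

\subsection{Capping}

For $y,z\in A_2$, let $y\circ z:=\Fc\big(\Fc^{-1}(y)\,z\big)$. The case $x=e$ of \eqref{iso} reads
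$e_1e_2y_1=e_1(\Fc y)_2$, and using it twice gives $e_1y_2z_1=e_1(y\circ z)_2$. Consequently,
\be
 e_1\Phi(x,y,z)=e_1\,w(x,y,z)_2,\qquad w(x,y,z):=\chi(x)\,y\circ z-(z\circ y)\,x\in A_2.
\label{w}
\ee

\begin{prop}\label{prop:cap}
Suppose $D\in N$. If $w\equiv0$ at each of the triples
\be
 (x,y,z),\qquad(\Fc y,\Fc z,x),\qquad(\Fc^2z,\Fc x,\Fc y),
\label{triples}
\ee
then $\Phi(x,y,z)=0$.
\end{prop}
\begin{proof}
Write $\Phi=\Phi(x,y,z)$. By \eqref{modI}, $\Phi\in N$, so it suffices to show that $\Phi\perp N$. According to
\eqref{N}, $N$ is spanned by eleven diagrams containing at most one $s$, together with $s_1e_2s_1$, $s_2s_1$ and
$s_1s_2$.

The bilinear form $\chi(y\circ z)=\frac1\delta\tr\big(\Fc^{-1}(y)z\big)$ is symmetric, as one sees on the basis
$\{\one,e,s\}$. Hence, $\chi(w)=0$ at every triple, and $w\equiv0$ implies $w=0$. By \eqref{rotPhi}, the six
rotations of $\Phi$ are, up to sign, the defects of the triples \eqref{triples} and of their images under
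$\Fc^2$. Since the automorphism $\Fc^2$ commutes with $\Fc$ and preserves $\chi$, $w$ vanishes at all six.
Thus, $e_1\,\rho^j(\Phi)=0$ for all $j$. Each of the eleven diagrams has a string joining two neighbouring nodes,
so it is a rotation of $e_1x'_2$ for some $x'\in A_2$, and is therefore orthogonal to $\Phi$.

By \eqref{iso}, $s_1e_2s_1=s_2e_1s_2$, and by \eqref{iso} and \eqref{exe},
\begin{align}
 \tr(s_1e_2s_1\,x_1y_2z_1)&=\tr\big((zs)_1e_2(sx)_1y_2\big)=\tr\big(\Fc(sx)\,y\,\Fc^{-1}(zs)\big),\\
 \tr(s_2e_1s_2\,z_2y_1x_2)&=\tr\big((xs)_2e_1(sz)_2y_1\big)=\tr\big(\Fc^{-1}(sz)\,y\,\Fc(xs)\big).
\end{align}
These agree because $A_2$ is commutative, so $s_1e_2s_1$ is orthogonal to every defect. By \eqref{rotPhi}, so
are its rotations, which include nonzero multiples of $s_2s_1$ and $s_1s_2$.
\end{proof}

\section{Baxterisation}
\label{Sec:Bax}

In this section, we assume that $D\in N$. We first show that the $R$-operator \eqref{R} satisfies
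\be
 \Phi\big(R(u),R(u\oplus v),R(v)\big)=0,\qquad u\oplus v:=\frac{u+v+muv}{1-kuv},
\label{std}
\ee
for suitable constants $m$ and $k$, whenever $kuv\neq1$. We then supply the $Y$-operators.

\subsection{Real rotational eigenvalue}

Let $\epsilon=\pm1$, and put
\be
 d:=\epsilon\delta,\qquad f:=\epsilon e,\qquad \hat x:=\epsilon\Fc x.
\ee
The involution $x\mapsto\hat x$ exchanges $\one$ and $f$ and fixes $s$. Moreover, $\chi(f)=d$ and
$y\circ z=(\hat yz)^\wedge$.

\begin{lem}\label{lem:X}
There exist a self-adjoint $X\in A_2$ with $c_X\neq0$, and nonzero $\ell,m\in\Rbb$, such that
\be
 \hat X=X,\qquad\chi(X)=\ell+m,\qquad(X-\ell)(X+\ell-m)=2kf,\qquad k:=\frac{\ell m}{d}.
\label{X}
\ee
\end{lem}
\begin{proof}
It is enough to obtain the third relation modulo $e$, since applying $\chi$ then determines the coefficient of
$f$. Let $p,q$ be the roots of $t^2=1+\alpha t$. They are real, $pq=-1$, and $(s-p)(s-q)\equiv0$. Label them so
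that $d(p^2-1)\leq0$. For $d\neq2$, take
\be
 X=(d-2)s+(p+2q)(\one+f),\qquad\ell=p+dq,\qquad m=dp+(d+2)q.
\ee
Then, $\chi(X)=(d+1)(p+2q)=\ell+m$, while
\be
 X-\ell\equiv(d-2)(s-q),\qquad X+\ell-m\equiv(d-2)(s-p).
\ee
Our labelling and $|d|>1$ ensure that $p\ell=p^2-d$ and $pm=d(p^2-1)-2$ are nonzero.

For $d=2$, we show in Appendix \ref{app:2} that $2\alpha^2=1$. The roots are then $-\alpha$ and $2\alpha$, and
we take $X=s$, $\ell=-\alpha$ and $m=\alpha$.
\end{proof}

\begin{prop}\label{prop:real}
With $X$, $m$ and $k$ as in Lemma \ref{lem:X}, $R(u)=\one+uX+ku^2f$ satisfies \eqref{std}.
\end{prop}
\begin{proof}
For $\xi\neq0$, let $r(\xi):=\xi R(1/\xi)=\xi+X+\frac k\xi f$. From \eqref{X}, we get
\be
 \hat r(\xi)=r\big(\tfrac k\xi\big),\qquad\chi\big(r(\xi)\big)=\frac{(\xi+\ell)(\xi+m)}{\xi},
\label{cross}
\ee
and, with $\sigma=\eta+\zeta$ and $\pi=\eta\zeta$,
\be
 r(\eta)r(\zeta)=\pi+\ell(\ell-m)+(\sigma+m)\Big(X+\frac{k(\sigma+\ell)}{\pi}f\Big).
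\label{prod}
\ee
By continuity, we may assume that $u$, $v$ and $u\oplus v$ are nonzero. In the variables $\xi=1/u$,
$\eta=k\,(u\oplus v)$ and $\zeta=1/v$, the claim is that
\be
 \Phi\big(r(\xi),\hat r(\eta),r(\zeta)\big)=0\qquad\text{whenever}\qquad
 \xi\eta\zeta=k(\xi+\eta+\zeta+m).
\label{sym}
\ee
Up to signs, the triples \eqref{triples} arise by permuting $\xi,\eta,\zeta$ cyclically, which preserves the
constraint. Proposition \ref{prop:cap} thus leaves a single condition, namely $w\equiv0$ for
\be
 w=\chi\big(r(\xi)\big)\big[r(\eta)r(\zeta)\big]^\wedge
  -r(\xi)\big[r\big(\tfrac k\eta\big)r\big(\tfrac k\zeta\big)\big]^\wedge.
\ee
By \eqref{prod},
\be
 \big[r(\eta)r(\zeta)\big]^\wedge\equiv\frac{\sigma+m}{\pi}(\pi X+k\sigma+k\ell),\qquad
 \big[r\big(\tfrac k\eta\big)r\big(\tfrac k\zeta\big)\big]^\wedge
 \equiv\frac{k\sigma+m\pi}{k\pi}(kX+k\sigma+\ell\pi).
\ee
The constraint in \eqref{sym} reads $\xi(\pi-k)=k(\sigma+m)$ and implies
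$k(\xi+m)(\sigma+m)=\xi(k\sigma+m\pi)$. Using \eqref{cross}, we find that $w$ is congruent to
$\frac{k\sigma+m\pi}{k\pi}$ times
\begin{align}
 (\xi+\ell)(\pi X+k\sigma+k\ell)-(\xi+X)(kX+k\sigma+\ell\pi)
 &=(X-\ell)\big(\xi(\pi-k)-k(X+\sigma+\ell)\big)\nonumber\\
 &=-k(X-\ell)(X+\ell-m),
\end{align}
and this is a multiple of $e$ by \eqref{X}.
\end{proof}

\subsection{Imaginary rotational eigenvalue}

Let $\epsilon=\pm\irm$. By \eqref{s} and \eqref{alpha0}, the element $J:=s+\frac1\delta e$ satisfies $J^2=\one$.

\begin{prop}\label{prop:imag}
The operator $R(u)=\one+uJ$ satisfies \eqref{std} with $m=0$ and $k=\delta^{-2}$.
\end{prop}
\begin{proof}
Since $J^2=\one$,
\be
 \Phi\big(R(u),R(t),R(v)\big)=(u+v-t)(J_1-J_2)+uvt\,\Phi(J,J,J).
\label{PhiJ}
\ee
It therefore suffices to prove that $\Phi(J,J,J)=\delta^{-2}(J_1-J_2)$. Setting $u=v=t=-\epsilon\delta$ in
\eqref{PhiJ}, we see that this is equivalent to the braid relation $\Phi(g,g,g)=0$ for
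$g:=\epsilon R(-\epsilon\delta)$, which is, up to a scalar, a braid generator found in \cite{Liu15}. We have
\be
 g=\epsilon+e+\delta s,\qquad h:=\Fc g=\one+\epsilon e+\epsilon\delta s,\qquad
 \Fc^{-1}g=\one+\epsilon e-\epsilon\delta s,
\ee
and multiplying out gives
\be
\begin{aligned}
 g\circ g&=\Fc\big(\epsilon(1-\delta^2)+2\epsilon\delta e+2\delta s\big)\equiv2\epsilon\delta(\one+s),\\
 h\circ g&=\Fc\big(\delta^2-1+2\epsilon e+2\epsilon\delta s\big)\equiv2\epsilon h,\\
 g\circ h&=\Fc\big(\delta^2+1+2(\epsilon-\delta)e\big)\equiv2\epsilon\chi(h),\\
 h\circ h&=\Fc\big(\epsilon(\delta^2+1)\one\big)\equiv0.
\end{aligned}
\ee
The first line yields $w(g,g,g)\equiv2\epsilon\delta^2(\one+s)(\one-s)\equiv0$, the next two yield
$w(h,h,g)\equiv0$, and the last yields $w(\Fc^2g,h,h)\equiv0$. Proposition \ref{prop:cap} now applies.
\end{proof}

\subsection{Auxiliary operators}

\begin{prop}\label{prop:suff}
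If $D\in N$, then \eqref{R} is a non-specious homogeneous Baxterisation on some open disk, with
$c_{R(u)}\neq0$.
\end{prop}
\begin{proof}
The leading coefficient of the polynomial $\Fc R(u)$ is $\epsilon k\one$ if $\epsilon=\pm1$, and
$\frac1\delta+\epsilon s$ if $\epsilon=\pm\irm$. Both are invertible, the latter because $s$ has real spectrum.
Hence, $\Fc R(u)$ is invertible for all but finitely many $u$.

Let $\Omega=\{u\in\Cbb\,|\,|u-2\lambda|<\lambda\}$, with $\lambda>0$ sufficiently small. For $u,v\in\Omega$, the
number $u\oplus v$ is small and nonzero, and $t:=(u-v)/(1+mv+kuv)$ is small and satisfies
$t\oplus v=v\oplus t=u$. Set
\be
 Y_1=R(u\oplus v),\qquad Y_2=\Fc^{-1}R(t),\qquad Y_3=\Fc R(t).
\ee
The equations \eqref{YBE} are then instances of \eqref{std}. The element $\Fc Y_1$ is invertible by the first
paragraph, and so are $\Fc Y_2$ and $\Fc Y_3$, being close to $\one$. We can thus define $\Yo_j$ by \eqref{Inv}.
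The equations \eqref{BYBE} hold because $A_2$ is commutative, $Y_1$ is symmetric in $u$ and $v$, and
\be
 \Fc Y_2=\Fc^{-1}Y_3=R(t),\qquad\Fc^{-1}\Yo_2=\Fc\Yo_3=\Fc^2\big(R(t)^{-1}\big).
\ee
Finally, $c_{R(u)}$ is a nonzero multiple of $u$. As $R$ is a polynomial with $R(0)=\one$, it is not specious.
\end{proof}

\section{Unshaded descriptions}
\label{Sec:Sign}

It remains to deal with the second alternative in Lemma \ref{lem:YBR}. We show that it can be disregarded if
$\alpha\neq0$, and that a change of unshaded description turns it into the first if $\alpha=0$.

\begin{lem}\label{lem:alpha}
If $A$ is YBR and $\alpha\neq0$, then $D\in N$.
\end{lem}
\begin{proof}
Expanding $S^3$ with $s_i^2\equiv\one+\alpha s_i$ gives $D\equiv(\alpha^2+3)S-S^3$, so it suffices to show that
$S^3$ is a multiple of $S$ in $M/I$. By Lemma \ref{lem:YBR}, every word in $s_1,s_2$ reduces modulo $I$ to a
combination of $s_1s_2s_1$ and the five words in \eqref{N}, so $\dim M/I\leq6$. As $s$ has the eigenvalues
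$0,p,q$, where $p+q=\alpha$, the irreducible representations of $M$ are of the following types.
\begin{itemize}
\item[(i)] The representation on $Me_2=\{x_1e_2\,|\,x\in A_2\}\cong A_2$. Since $e_2$ generates the ideal $I$
and $e_2Me_2=\Cbb e_2$, this is the only irreducible representation that does not vanish on $I$. Here, $s_1$
multiplies $x$ by $s$ and, by \eqref{iso}, $s_2$ multiplies $\Fc^{-1}x$ by $s$, so both have trace $\alpha$.
\item[(ii)] At most one representation of $M/I$ of dimension two. Neither $s_1$ nor $s_2$ is scalar in it, so
both have trace $\alpha$. Thus, $S$ is traceless and $S^2$ is scalar.
\item[(iii)] One-dimensional representations of $M/I$ with $s_1\neq s_2$. Here, $s_1+s_2=\alpha$ and
$S^2=(p-q)^2$. There are none or two, since $\epsilon^2=1$ by \eqref{alpha0}, so that $\rho^3$ is an
anti-automorphism of $M$ that preserves $I$ and exchanges $s_1$ and $s_2$.
\item[(iv)] One-dimensional representations of $M/I$ with $S=0$.
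\end{itemize}
On $M$, $\tr$ is a positive combination of the irreducible characters. Since $\tr(s_1+s_2)=0$ and
$\alpha\neq0$, type (iv) must occur. As $4+2+1>6$, types (ii) and (iii) cannot then both occur. Hence, $S^2$
has at most one nonzero eigenvalue in $M/I$, and $S^3$ is a multiple of $S$ there.
\end{proof}

A \textit{triangle move} on a $4$-valent plane graph slides one side of a triangular face across the opposite
vertex. The lemma of Steinitz \cite{SR34}, see also \cite[Section 1.1]{CE17}, states that finitely many triangle
moves turn any connected $4$-valent plane graph into one with a monogon or bigon face.

\begin{lem}\label{lem:theta}
If $A$ is YBR and $\alpha=0$, then $s\mapsto-s$ extends to a $*$-automorphism $\theta$ of $(A_n)_{n\geq0}$.
\end{lem}
\begin{proof}
Call a diagram labelled by $s$ even or odd according to its number of labelled disks. It suffices to show that
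every odd closed diagram vanishes. Indeed, $A_n$ is then the orthogonal sum of the spans of the even and the odd
diagrams, and we let $\theta$ act on these as $1$ and $-1$.

We use induction on the odd number $\nu$ of disks. The value of a closed diagram is the product of the values of
its components, so we may assume that it is connected. We view it as a $4$-valent graph on the sphere; moving a
marking only changes its value by a power of $\epsilon$. A diagram with a monogon face vanishes, since every
capping of $s$ does. So does a diagram with a bigon face, by $s^2=\one-\frac1\delta e$ and induction. There are
$\nu+2$ faces, with $4\nu$ sides in total, so such a face exists if $\nu\leq5$.

It follows from the cases $\nu\leq5$ that the even diagrams among the fourteen spanning $N$ are orthogonal to the
odd ones, and to $s_1s_2s_1$ and $s_2s_1s_2$. The element $s_1s_2s_1\mp s_2s_1s_2\in N$ of Lemma \ref{lem:YBR} is
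therefore a combination of diagrams with exactly one disk. For $\nu>5$, a triangle move thus multiplies the value
of the diagram by a nonzero scalar, the terms with $\nu-2$ disks being zero by induction. The lemma of Steinitz
completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If $A$ encodes a homogeneous Yang--Baxter integrable model, then it is YBR by Proposition \ref{prop:nec} and
Lemma \ref{lem:YBR}.

Conversely, let $A$ be YBR. By Proposition \ref{prop:suff}, we need only find an unshaded description in which
$D\in N$. If the given description $\iota$ is not one, then $s_1s_2s_1+s_2s_1s_2\in N$ by Lemma \ref{lem:YBR},
and $\alpha=0$ by Lemma \ref{lem:alpha}. Viewed as an automorphism of the shaded planar algebra, the involution
$\theta$ of Lemma \ref{lem:theta} commutes with $\iota$, so $\theta\iota$ is another unshaded description. In
$A_{3,+}$, the element $s_1$ is built from $s\in A_{2,+}$, and $s_2$ from $\iota(s)\in A_{2,-}$. Replacing
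$\iota$ by $\theta\iota$ thus changes the sign of $s_2$ while preserving $s_1$ and $N$. It therefore replaces $D$
by $-(s_1s_2s_1+s_2s_1s_2)\in N$.
\end{proof}

\begin{rem}
The freedom to choose the unshaded description is needed. If $\alpha=0$, $D\in N$ and $s_1s_2s_1\notin N$, as
for the Liu subfactor planar algebras with $\dim A_3=15$, then $D\notin N$ in the description $\theta\iota$. By
Proposition \ref{prop:nec}, that description carries no model. In \cite{PR23}, the choice is made implicitly,
through the presentations of the three families.
\end{rem}

\section{Polynomial integrability}
\label{Sec:Pol}

As in \cite{PR22,PR23}, polynomial integrability follows from commutativity and self-adjointness.

\begin{proof}[Proof of Theorem \ref{thm:2}]
The $R$-operator \eqref{R} is a polynomial in $u$ with self-adjoint coefficients. The product \eqref{T} is a
palindrome, so the same is true of $T_n(u)$. Since $[T_n(u),T_n(v)]=0$ on the open set $\Omega\times\Omega$, the
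coefficients of $T_n(u)$ commute. They generate a commutative unital $*$-subalgebra of $A_n$, with minimal
projections $P_1,\ldots,P_r$, say. This subalgebra equals $\Cbb[b]$ for $b=\sum_jjP_j$, so $T_n(u)\in\Cbb[b]$ for
all $u\in\Cbb$.
\end{proof}

\section{Discussion}
\label{Sec:Disc}

For a fixed unshaded description, Propositions \ref{prop:nec} and \ref{prop:suff} identify homogeneous
Yang--Baxter integrability with the single linear condition $D\in N$. When it holds, an $R$-operator can be read
off from the constants $\delta$, $\alpha$ and $\epsilon$ of $A_2$. In particular, the FC and BMW algebras are
covered by one formula and one calculation. We have not addressed the uniqueness of the Baxterisation, on which
\cite{PR23} comments for each family.

It would be interesting to extend Proposition \ref{prop:cap} to planar algebras generated by a larger
commutative $A_2$, such as those considered in \cite{LL26}. There are then more diagrams with two labelled disks,
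and one would have to determine which of them are orthogonal to all defects.

\appendix

\section{Loop weight two}
\label{app:2}

Let $\epsilon=1$ and $\delta=2$. We show that $2\alpha^2=1$, as claimed in the proof of Lemma \ref{lem:X}.
By \eqref{iso} and \eqref{rot},
\be
 H:=\sum_{j=0}^5(-\rho)^j(e_1s_2)=e_1s_2-e_2s_1+s_1-s_1e_2+s_2e_1-s_2,
\ee
so $e_1H=(\delta-2)e_1s_2=0$. If $Z\in A_3$ satisfies $\rho Z=-Z$, then $\langle H,Z\rangle=6\,\tr(s_2e_1Z)$,
since $\rho$ is unitary. Taking $Z=H$ shows that $H=0$. By \eqref{rotPhi}, we may also take $Z=D=\Phi(s,s,s)$.
Since $w(s,s,s)=\frac1\delta s-\alpha s^2$, it follows from \eqref{w} and \eqref{exe} that
\be
 0=\tr(s_2e_1D)=\tr\big(\tfrac1\delta s^2-\alpha s^3\big)=(\delta^2-1)\big(\tfrac1\delta-\alpha^2\big),
\ee
hence $\alpha^2=\frac12$.

\end{document}
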